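\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\K}{\mathbb K}
\newcommand{\Nat}{\mathbb N}
\newcommand{\NF}{\mathcal N}
\newcommand{\T}{\mathcal T_\eta}
\newcommand{\Tt}{\mathcal T_\eta^{t}}
\newcommand{\NT}{\mathcal{NT}_{\!\eta}}
\newcommand{\Hs}{\mathbf H^*}
\newcommand{\eqT}{=_{\mathcal T_\eta}}
\newcommand{\eqhn}{=_{\mathrm{hn}}}
\newcommand{\cons}{\mathbin{::}}
\newcommand{\app}{\bullet}
\newcommand{\yb}{\vec y^{\,!}}
\newcommand{\zb}{\vec z^{\,!}}
\newcommand{\ye}{\vec y^{\,\eta}}

\title{A Short Proof that Extensional Taylor Expansion\\ Characterizes $\Hs$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blondeau-Patissier, Clairambault and Vaux Auclair defined an extensional Taylor
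expansion of $\lambda$-terms. They proved that the expansions of two terms have
the same normal form exactly when the terms are equal in $\Hs$, the greatest
consistent sensible $\lambda$-theory. We give a short, self-contained proof of
this theorem, for the same class of coefficient semirings.

We reason with equations between normal forms rather than with reductions of
infinite sums, and we need no formula for coefficients. To obtain sensibility,
we attach an indeterminate $t$ to each application. Every head reduction step
then takes a factor $t$ out of the normal form, which must vanish if there are
infinitely many steps. Maximality comes from a single B\"ohm-out lemma, which we
prove in full.
\end{abstract}

\section{Introduction}

Taylor expansion, in the sense of Ehrhard and Regnier, turns a $\lambda$-term
into an infinite linear combination of \emph{resource terms}, which are finite
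and use each of their arguments exactly once. Normalizing this combination term
by term gives the same information as computing the B\"ohm
tree~\cite{ER06,ER08}. This paper concerns the extensional counterpart of that
result. We first recall what it says and how it was proved, and then explain
what we do differently.

\subsection{Taylor expansion and extensionality}

\paragraph{The theory $\Hs$.}
Two $\lambda$-terms are equal in $\Hs$ when no context gives a head normal form
to one of them and not to the other. This theory is coarser than equality of
B\"ohm trees: Hyland~\cite{Hyl76} and Wadsworth~\cite{Wad76} showed that it
amounts to equality of B\"ohm trees up to possibly infinite $\eta$-expansion,
and Nakajima~\cite{Nak75} gave canonical infinite trees for its classes.

\paragraph{The extensional expansion.}
Blondeau-Patissier, Clairambault and Vaux Auclair~\cite{BCV} build infinite
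$\eta$-expansion into the resource calculus itself. Each abstraction binds a
whole sequence of variables, and each head is applied to a whole sequence of
bags of arguments, almost all empty. They define an expansion $\T$ with values
in this calculus. Writing $\NF$ for normalization, their main
theorem~\cite[Section~6]{BCV} states that
\[
  \NF(\T(M))=\NF(\T(N))
  \quad\text{if and only if}\quad
  \text{$M$ and $N$ are equal in $\Hs$},
\]
with coefficients in any nontrivial complete commutative semiring with
fractions.

\paragraph{The original proof.}
The only proof we know of is the one developed in \cite[Sections~3--6]{BCV}.
After a study of two reductions on resource terms and one on infinite sums, it
has three main stages. First, the expansion of a variable is shown to act as an
identity. This is done by constructing the \emph{copycat terms} that survive
each interaction and computing their multiplicities. Second, unsolvable terms
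are shown to have normal form $0$. This uses a second expansion, which follows
the head structure of terms, and a comparison of one head step on resource terms
with a sequence of head steps on $\lambda$-terms. Third, a formula for
coefficients reduces equality of normal forms to equality of their supports, and
terms with different supports are separated by B\"ohm's technique.

\subsection{Our contributions}

We reprove the theorem (Theorem~\ref{thm:main}) with a shorter argument at each
stage. Only definitions are taken from~\cite{BCV} without proof: every property
that we use is established below, starting from the uniqueness of normal forms.

\paragraph{Equations instead of reductions.}
Our only relation on infinite sums is equality of normal forms. The identity
laws then follow from one brief induction (Lemma~\ref{lem:id}). It treats the
expansion of a variable as a whole, without looking for its surviving terms. The
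only combinatorial fact involved is that there are $k!$ bijections between two
sets of $k$ elements.

\paragraph{Sensibility by counting.}
Equations alone seem too weak to detect divergence: the reduction
$\Omega\to_\beta\Omega$ gives a trivial one. We therefore multiply the expansion
of each application by an indeterminate $t$. The same reduction now gives
$V=tV$, where $V$ is the normal form of the expansion of $\Omega$, and over
formal power series this forces $V=0$. The argument applies to any infinite head
reduction, and we conclude by setting $t=1$ (Theorem~\ref{thm:sensible}). This
is the main simplification: it removes the second expansion and the whole
analysis of head reduction on resource terms.

\paragraph{B\"ohm-out with a single arity.}
We replace each free variable by a tupling combinator which carries that
variable as a tag. One arity then serves for all variables, and a single lemma
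(Lemma~\ref{lem:bohm}) lets us pass from two terms to the arguments of their
head normal forms. Equality of all coefficients follows directly by induction,
so we never compare supports.

\paragraph{Comparison with earlier work.}
The calculus, the expansion and the theorem are due to~\cite{BCV}, and so are
the statements of the identity laws and the plan of deriving $\beta$ and $\eta$
from them. Lemma~\ref{lem:taylor} is Ehrhard and Regnier's formula for
substitution~\cite{ER08}; see also~\cite{Vau19}. Inserting scalars in a program
to count its reduction steps is an idea of Laird, Manzonetto, McCusker and
Pagani~\cite{LMMP13}, close to de Carvalho's analysis of execution
time~\cite{Car18}. Here it replaces the induction on the size of resource terms
that is used in~\cite{BM20,BCV}. We claim no new idea for separation. The method
is B\"ohm's~\cite{Boh68}, and our auxiliary relation is a variant of the one
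that \cite{BCV} adapt from Krivine~\cite[Chapter~5]{Kri93}. Tuplers of one large
arity appear for instance in~\cite{IMP19}, and Lemma~\ref{lem:bohm} can be read
as a normal form bisimulation in the style of Lassen~\cite{Las99}.

\paragraph{How to read this paper.}
Sections~\ref{sec:prelim} to~\ref{sec:vectors} set up the calculus, and a reader
who knows~\cite{BCV} can skim them. The proof proper is in
Sections~\ref{sec:taylor} and~\ref{sec:Hs}. We do not revisit the relational and
game semantics of~\cite{BCV}, on which the theorem does not depend.

\section{Preliminaries on terms and coefficients}\label{sec:prelim}

\paragraph{The $\lambda$-calculus.}
A $\lambda$-term is either a \textbf{head normal form}
$\lambda x_1\dots x_n.y\,M_1\cdots M_k$, or it has a unique \textbf{head
reduction} step
\[
  \lambda x_1\dots x_n.(\lambda y.P)\,Q\,R_1\cdots R_k
  \;\to_{\mathrm h}\;
  \lambda x_1\dots x_n.P\{Q/y\}\,R_1\cdots R_k .
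\]
We call a term \textbf{solvable} if it is $\beta$-equivalent to a head normal
form.\footnote{This agrees with the definition of solvability by
contexts~\cite[Theorem~8.3.14]{Bar84}. We only use the definition given here.}
We write $\Omega=(\lambda x.xx)(\lambda x.xx)$.

A \textbf{$\lambda$-theory} is a congruence containing $=_\beta$. It is
\textbf{extensional} if it also contains $=_\eta$, \textbf{consistent} if it
does not equate all terms, and \textbf{sensible} if it equates all unsolvable
terms. We write $M\eqhn N$ when, for every context $C$, the term $C[M]$ is
solvable iff $C[N]$ is. This relation is a $\lambda$-theory by construction.
Every $\lambda$-theory is closed under simultaneous substitution, because
$M\{P_1/x_1,\dots,P_n/x_n\}=_\beta(\lambda x_1\dots x_n.M)P_1\cdots P_n$.

\paragraph{Coefficients.}
Throughout, $\K$ is a \textbf{complete commutative semiring with fractions},
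in which $0\neq1$. That is, every countable family in $\K$ has a sum, sums can
be regrouped arbitrarily, the commutative product distributes over them, and
each positive integer is invertible. The booleans and $[0,+\infty]$ are
examples. If $\K$ is such a semiring, then so is the semiring $\K[[t]]$ of
formal power series, with sums computed degree by degree.

\section{The resource calculus}\label{sec:calculus}

\subsection{Syntax}

The countable set of variables is partitioned into infinitely many infinite
sequences $\vec x=(\vec x(0),\vec x(1),\dots)$, called \textbf{sequence
variables}. \textbf{Resource terms} are of four kinds:
\[
\begin{array}{llcl@{\qquad\quad}llcl}
  \text{values} & m &::=& \lambda\vec x.a
  & \text{bags} & b &::=& [m_1,\dots,m_k]\\[2pt]
  \text{base terms} & a &::=& x\,s \mid m\,s
  & \text{streams} & s &::=& (b_0,b_1,\dots).
\end{array}
\]
Bags are finite multisets, and only finitely many bags of a stream are nonempty,
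so a term is a finite tree. We write $\iota$ for the stream of empty bags, and
$\cons$ for adding an element in front of a sequence. The \textbf{size} of a
term is its number of abstractions.

The abstraction $\lambda\vec x$ binds all the $\vec x(i)$, and terms are taken
up to renaming of bound variables. Since a binder merely numbers the variables
it binds, any sequence of distinct variables can serve as one. In particular,
abstraction of a single variable is an operation on values:
\[
  \lambda x.\lambda\vec y.a=\lambda(x\cons\vec y).a
  \qquad(x\notin\vec y).
\]

\subsection{Dynamics}

Let $u$ be a term and $s=(b_0,b_1,\dots)$ a stream. A \textbf{matching} of $s$
with $\vec x$ in $u$ is a family of bijections, one for each $i$, between the
free occurrences of $\vec x(i)$ in $u$ and the elements of $b_i$. Repeated
elements of a bag count as distinct. Each matching yields a term, by replacing
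every occurrence with the element matched to it, without capture. The
\textbf{resource substitution} $u[s/\vec x]$ is the formal sum of these terms,
and is $0$ if there is no matching.

A \textbf{redex} is an occurrence of a base term $(\lambda\vec x.a)\,s$, and a
term without redexes is \textbf{normal}. Reducing the redex replaces it with
$a[s/\vec x]$. Thus a term $u$ with a chosen redex reduces to $\sum_f u_f$,
where $f$ ranges over the matchings of the redex, and $u_f$ is the result of
\textbf{firing} it along $f$. Each $u_f$ is strictly smaller than $u$.

\begin{lemma}\label{lem:nf}
There is a unique map $\NF$ from terms to finite sums of normal terms such that
$\NF(u)=u$ if $u$ is normal, and $\NF(u)=\sum_f\NF(u_f)$ for every choice of a
redex in $u$. Extending $\NF$ and contexts linearly, we moreover have
$\NF(C[u])=\NF(C[\NF(u)])$ for every context $C$, which may use the operation
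$\lambda x$.
\end{lemma}

\begin{proof}
The equations define $\NF(u)$ by induction on size, provided that two distinct
redexes $r,r'$ of $u$ give the same sum. View $u$ as a tree, with distinct names
for all bound and free variables. Firing $r$ along $f$ deletes its application
node, its abstraction node and the occurrences that it binds. The body takes the
place of $r$, and each argument takes the place of its occurrence. No other node
is erased or copied.

The deleted nodes do not include the application or abstraction node of $r'$,
the root of an argument of $r'$, or an occurrence bound by $r'$. So $r'$ is
still a redex in $u_f$, with the same matchings $f'$, and symmetrically for $r$
in $u_{f'}$. Moreover $(u_f)_{f'}=(u_{f'})_f$, since both terms arise by
deleting the two groups of nodes and making the same replacements. By induction
hypothesis,
\[
  \sum_f\NF(u_f)=\sum_{f,f'}\NF\bigl((u_f)_{f'}\bigr)=\sum_{f'}\NF(u_{f'}).
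\]
The last claim follows by induction on the size of $u$: a redex of $u$ is a
redex of $C[u]$ with the same matchings, and $C[u]_f=C[u_f]$.
\end{proof}

Our reduction is the full-step reduction of~\cite{BCV}, so $\NF$ is the normal
form considered there.\footnote{In~\cite{BCV}, $u[s/\vec x]$ is defined by
distributing the elements of $s$ over the subterms of $u$ in all possible ways,
which enumerates the matchings. That paper also uses fine steps, on the same
redexes. A fine step either is a full step with $s=\iota$, or substitutes only
the first bag of $s$. In the second case, reducing the resulting redexes
completes the full step. So fine steps preserve $\NF$ as well, and lead to the
same normal form.}

\section{Vectors of resource terms}\label{sec:vectors}

A \textbf{vector} is a possibly infinite $\K$-linear combination of terms of one
kind, whose free variables lie in finitely many sequence variables. Fresh
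sequence variables are therefore always available. We write $V,W$ for vectors of
values and $A$ for vectors of base terms. Term constructors, $\lambda x$,
resource substitution and $\NF$ are extended to vectors by multilinearity. For
vectors $U,U'$ of any one kind, we set
\[
  U\approx U'\quad\text{when}\quad\NF(U)=\NF(U').
\]
By Lemma~\ref{lem:nf}, we have $U\approx\NF(U)$ and
$(\lambda\vec x.a)\,s\approx a[s/\vec x]$, and the relation $\approx$ is
preserved by constructors, by $\lambda x$ and by countable linear combinations.
We use these facts without further mention.

Write $V^k=[V,\dots,V]$, with $k$ copies of $V$. The \textbf{promotions} of a
vector $V$ and of a sequence $\vec V=(V_0,V_1,\dots)$ are
\[
  V^!=\sum_{k\in\Nat}\frac1{k!}\,V^k
  \qquad\text{and}\qquad
  \vec V^{\,!}=\sum_{\vec k}\frac1{\vec k\,!}\,
     \bigl(V_0^{k_0},V_1^{k_1},\dots\bigr),
\]
where $\vec k$ ranges over the sequences of natural numbers that are almost all
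zero, and $\vec k\,!=\prod_i k_i!$. Then $(W\cons\vec V)^!=W^!\cons\vec V^{\,!}$,
and $V\approx W$ implies $V^!\approx W^!$.

The ordinary \textbf{substitution} $U\{V/x\}$ replaces every free occurrence of
$x$ with $V$, without capture, and expands the result by multilinearity. The
simultaneous substitution $U\{\vec V/\vec x\}$ is defined likewise. Both are
linear in $U$ and commute with constructors, hence with promotion.

\begin{lemma}\label{lem:taylor}
We have $(\lambda\vec x.A)\,\vec V^{\,!}\approx A\{\vec V/\vec x\}$.
\end{lemma}

\begin{proof}
By linearity, let $A$ be a single term $a$, with $k_i$ free occurrences of
$\vec x(i)$. Only the summand of index $\vec k$ in $\vec V^{\,!}$ admits
matchings. There are $\vec k\,!$ ways to assign its copies of the $V_i$ to the
occurrences, and each gives $a\{\vec V/\vec x\}$. The factorials cancel, so
$a[\vec V^{\,!}/\vec x]=a\{\vec V/\vec x\}$.
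\end{proof}

\section{Extensional Taylor expansion, with weights}\label{sec:taylor}

\subsection{The expansion of variables}

The vectors $x^\eta$ are defined, for all variables at once, by
\[
  x^\eta=\lambda\vec y.x\,\yb
  \qquad\text{where}\qquad
  x\notin\vec y,\qquad
  \ye=\bigl(\vec y(i)^\eta\bigr)_{i\in\Nat},\qquad
  \yb=(\ye)^! .
\]
These equations determine the coefficient of a value from the coefficients of
smaller values, so they have a unique solution, which commutes with renaming of
variables. By induction on size, \emph{every term of $x^\eta$ is normal and has
exactly one free variable occurrence, namely its head $x$}. For a value or a
vector of values $V$, and with $\vec y$ fresh, we put
\[
  V^\eta=x^\eta\{V/x\}=\lambda\vec y.V\,\yb .
\]

\begin{lemma}[Identity laws]\label{lem:id}
For every sequence variable $\vec y$:
\begin{enumerate}
\item $m^\eta\approx m$ for every value $m$;
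\item $\yb[s/\vec y]\approx s$ for every stream $s$;
\item $u\{\ye/\vec y\}\approx u$ for every term $u$.
\end{enumerate}
By linearity, the same holds for vectors in place of $m$, $s$ and $u$.
\end{lemma}

\begin{proof}
We prove the three items together, for all $\vec y$, by structural induction on
the term.

(1) Write $m=\lambda\vec y.a$ with $\vec y$ not free in $m$. By
Lemma~\ref{lem:taylor} and item~3 for $a$,
\[
  m^\eta=\lambda\vec y.(\lambda\vec y.a)\,\yb
  \approx\lambda\vec y.a\{\ye/\vec y\}\approx\lambda\vec y.a=m.
\]

(2) Let the $i$-th bag of $s$ be $[m_{i,1},\dots,m_{i,k_i}]$. Each term of
$\vec y(i)^\eta$ has a single free occurrence, of $\vec y(i)$, so only the
summand of index $\vec k$ in $\yb$ admits matchings with $s$. There are
$\vec k\,!$ of them, and they all give the same result because bags are
unordered. Hence $\yb[s/\vec y]$ is the stream whose $i$-th bag is
$[m_{i,1}^\eta,\dots,m_{i,k_i}^\eta]$. Apply item~1 to each $m_{i,j}$.

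(3) This is immediate from the induction hypothesis, unless $u=x\,s$ with
$x\in\vec y$. In that case, items~3 and~2 for $s$ give, with $\vec z$ fresh,
\[
  u\{\ye/\vec y\}=x^\eta\,\bigl(s\{\ye/\vec y\}\bigr)
  \approx x^\eta\,s\approx x\,\bigl(\zb[s/\vec z]\bigr)\approx x\,s .
  \qedhere
\]
\end{proof}

We define the \textbf{application} of vectors of values, associating to the
left, by
\[
  V\app W=\lambda\vec y.V\,(W^!\cons\yb)\qquad(\vec y\text{ fresh}).
\]
It is linear in $V$, preserves $\approx$, and commutes with substitution.

\begin{lemma}\label{lem:laws}
For all vectors of values:
\begin{enumerate}
\item $(\lambda x.V)\app W\approx V\{W/x\}$;
\item $\lambda x.(V\app x^\eta)\approx V$ if $x$ is not free in $V$;
\item $x^\eta\app W_1\app\dots\app W_k\approx
  \lambda\vec z.x\,(W_1^!\cons\cdots\cons W_k^!\cons\zb)$ with $\vec z$ fresh.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $V=\lambda\vec y.A$ with $\vec y$ fresh. By Lemmas~\ref{lem:taylor}
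and~\ref{lem:id}(3),
\[
  (\lambda x.V)\app W
  =\lambda\vec y.\bigl(\lambda(x\cons\vec y).A\bigr)(W\cons\ye)^!
  \approx\lambda\vec y.A\{W/x\}\{\ye/\vec y\}
  \approx\lambda\vec y.A\{W/x\}=V\{W/x\}.
\]

(2) The left-hand side is $\lambda(x\cons\vec y).V\,(x^\eta\cons\ye)^!$, which
is $V^\eta$ with its binder renamed. Apply Lemma~\ref{lem:id}(1).

(3) For $k=0$ this is the definition of $x^\eta$. For the induction step, apply
the right-hand side to $S=W_{k+1}^!\cons\yb$, with $\vec y$ fresh. Since
$\vec z$ occurs only in $\zb$, Lemma~\ref{lem:id}(2) gives
\begin{align*}
  \bigl(\lambda\vec z.x\,(W_1^!\cons\cdots\cons W_k^!\cons\zb)\bigr)\,S
  &\approx x\,\bigl(W_1^!\cons\cdots\cons W_k^!\cons\zb[S/\vec z]\bigr)\\
  &\approx x\,(W_1^!\cons\cdots\cons W_k^!\cons S).
\end{align*}
It remains to abstract over $\vec y$.
\end{proof}

\subsection{The expansion of $\lambda$-terms}

For a scalar $t\in\K$, we define the \textbf{weighted expansion} of a
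$\lambda$-term by
\[
  \Tt(x)=x^\eta,\qquad
  \Tt(\lambda x.M)=\lambda x.\Tt(M),\qquad
  \Tt(MN)=t\,\bigl(\Tt(M)\app\Tt(N)\bigr).
\]
The free variables of $\Tt(M)$ are among those of $M$. For $t=1$ this is the
\textbf{extensional Taylor expansion} $\T(M)$ of~\cite{BCV}. We write
$\NT(M)=\NF(\T(M))$, and $M\eqT N$ when $\NT(M)=\NT(N)$.

\begin{lemma}\label{lem:beta}
We have $\Tt((\lambda x.M)N)\approx t\,\Tt(M\{N/x\})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:laws}(1), it suffices to prove
$\Tt(M)\{\Tt(N)/x\}\approx\Tt(M\{N/x\})$, which we do by induction on $M$. The
case $M=x$ is Lemma~\ref{lem:id}(1). If $M$ is another variable, then $x$ is not
free in $\Tt(M)$. In the remaining cases, substitution commutes with abstraction
and with $\app$.
\end{proof}

\begin{corollary}\label{cor:theory}
The relation $\eqT$ is an extensional $\lambda$-theory. Moreover, with $\vec z$
fresh,
\begin{equation}\label{eq:hnf}
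  \NT(\lambda x_1\dots x_n.y\,M_1\cdots M_k)
  =\lambda x_1\dots x_n.\lambda\vec z.
   y\,\bigl(\NT(M_1)^!\cons\cdots\cons\NT(M_k)^!\cons\zb\bigr).
\end{equation}
\end{corollary}

\begin{proof}
The relation is a congruence because $\lambda x$ and $\app$ preserve $\approx$.
It contains $\beta$ by Lemma~\ref{lem:beta}, and $\eta$ by
Lemma~\ref{lem:laws}(2). The two sides of~\eqref{eq:hnf} are related by
$\approx$ thanks to Lemma~\ref{lem:laws}(3), and both consist of normal terms.
\end{proof}

\section{The induced theory is $\Hs$}\label{sec:Hs}

\subsection{Sensibility by counting head steps}

\begin{theorem}\label{thm:sensible}
For every $\lambda$-term $M$, the following are equivalent:
\begin{enumerate}
\item the head reduction of $M$ terminates;
\item $M$ is solvable;
\item $\NT(M)\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Next, (2) implies (3) by Corollary~\ref{cor:theory},
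because the term $\lambda x_1\dots x_n.\lambda\vec z.y\,\iota$ has coefficient
$1$ in~\eqref{eq:hnf}.

Now suppose that $M=M_0\to_{\mathrm h}M_1\to_{\mathrm h}\cdots$ is infinite. We
apply the previous sections to the semiring $\K[[t]]$, taking the indeterminate
$t$ as the weight. A head redex is reached from the root through abstractions
and left-hand sides of applications only, and both $V\mapsto\lambda x.V$ and
$V\mapsto V\app W$ are linear. So the factor $t$ of Lemma~\ref{lem:beta} can be
brought to the front: $\Tt(M_n)\approx t\,\Tt(M_{n+1})$. Hence
\[
  \NF(\Tt(M))=t^n\,\NF(\Tt(M_n))\qquad\text{for all }n.
\]
Each coefficient of $\NF(\Tt(M))$ is thus a power series divisible by every
$t^n$, and so it is $0$.

Finally, the map $\sum_n c_nt^n\mapsto\sum_n c_n$ from $\K[[t]]$ to $\K$
preserves countable sums and products, fixes $\K$, and sends $t$ to $1$. Applied
to the coefficients of vectors, it therefore sends $\Tt(M)$ to $\T(M)$ and
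commutes with $\NF$. We obtain $\NT(M)=0$.
\end{proof}

\begin{corollary}\label{cor:sound}
The $\lambda$-theory $\eqT$ is consistent, sensible, and contained in $\eqhn$.
The term $\Omega$ is unsolvable, and if $M$ is unsolvable then so are
$\lambda x.M$, $MN$ and all substitution instances of $M$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:sensible}, the unsolvable terms are exactly those with
$\NT(M)=0$. They include $\Omega$ but not the variables. So the congruence
$\eqT$ is sensible and consistent, and it preserves solvability in every
context. If $\T(M)\approx0$, then $\T(\lambda x.M)\approx0$ and $\T(MN)\approx0$
by linearity. Substitution instances are obtained from these two operations up
to $=_\beta$.
\end{proof}

\subsection{B\"ohm-out with tagged tuples}

For $k\in\Nat$ and a variable $x$, consider the tagged tupler
\[
  \rho_k(x)=\lambda a_1\dots a_k\,z.\;z\,x\,a_1\cdots a_k .
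\]
Let $M^{(k)}$ be obtained from $M$ by simultaneously replacing each free
variable $x$ with $\rho_k(x)$. We write
\[
  M\sim N\quad\text{when}\quad
  M^{(k)}\eqhn N^{(k)}\text{ for all sufficiently large }k.
\]
Since $\eqhn$ is closed under substitution, $M\eqhn N$ implies $M\sim N$.

\begin{lemma}\label{lem:bohm}
Suppose that $M\sim N$ and that one of these terms is solvable. Then there are
distinct fresh variables $y_1,\dots,y_n$ such that
\[
  M\,y_1\cdots y_n=_\beta x\,M_1\cdots M_p
  \qquad\text{and}\qquad
  N\,y_1\cdots y_n=_\beta x\,N_1\cdots N_p
\]
for some variable $x$ and some terms with $M_i\sim N_i$ for $1\le i\le p$.
\end{lemma}

\begin{proof}
Put $P=M\,y_1\cdots y_n$ and $Q=N\,y_1\cdots y_n$. We have $P\sim Q$ for every
$n$, because $P^{(k)}$ and $Q^{(k)}$ are $M^{(k)}$ and $N^{(k)}$ applied to the
same arguments. Say that $M$ is solvable. For $n$ large enough we can write
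$P=_\beta x\,M_1\cdots M_p$, and then, for $k\ge p$,
\begin{equation}\label{eq:P}
  P^{(k)}=_\beta\lambda a_{p+1}\dots a_k\,z.\;
  z\,x\,M_1^{(k)}\cdots M_p^{(k)}\,a_{p+1}\cdots a_k .
\end{equation}
This is a head normal form. So $Q^{(k)}$ is solvable for large $k$, and $N$ is
solvable by Corollary~\ref{cor:sound}. Increasing $n$ if necessary, we also have
$Q=_\beta x'\,N_1\cdots N_q$, and, for $k\ge q$,
\begin{equation}\label{eq:Q}
  Q^{(k)}=_\beta\lambda a_{q+1}\dots a_k\,z.\;
  z\,x'\,N_1^{(k)}\cdots N_q^{(k)}\,a_{q+1}\cdots a_k .
\end{equation}
Take any $k\ge p,q$ such that $P^{(k)}\eqhn Q^{(k)}$.

If $q<p$, apply both terms to $k-p+1$ copies of $\Omega$. In~\eqref{eq:P}, the
last copy is substituted for the head variable $z$, which gives an unsolvable
term. In~\eqref{eq:Q}, the variable $z$ remains bound, which gives a head normal
form. This contradicts $P^{(k)}\eqhn Q^{(k)}$. The case $p<q$ is symmetric, so
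$p=q$.

Now apply both terms to $k-p$ copies of $\Omega$, followed by the projection
$\lambda c_0\dots c_k.c_i$. For $i=0$ we get $x\eqhn x'$. This forces $x=x'$,
since otherwise substituting $\Omega$ for $x$ would separate them. For
$1\le i\le p$ we get $M_i^{(k)}\eqhn N_i^{(k)}$. This holds for all large $k$,
so $M_i\sim N_i$.
\end{proof}

\begin{theorem}[Separation]\label{thm:separation}
If $M\eqhn N$ then $M\eqT N$.
\end{theorem}

\begin{proof}
We show by induction on $d$ that, whenever $M\sim N$, the vectors $\NT(M)$ and
$\NT(N)$ have the same coefficients on values of size at most $d$. There is no
value of size $0$. For the step from $d$ to $d+1$, if $M$ and $N$ are both
unsolvable, then both vectors are $0$. Otherwise Lemma~\ref{lem:bohm} gives
\[
  M=_{\beta\eta}\lambda y_1\dots y_n.x\,M_1\cdots M_p
  \qquad\text{and}\qquad
  N=_{\beta\eta}\lambda y_1\dots y_n.x\,N_1\cdots N_p
\]
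with $M_i\sim N_i$. By Corollary~\ref{cor:theory},
\[
  \NT(M)=\lambda y_1\dots y_n.\lambda\vec z.
   x\,\bigl(\NT(M_1)^!\cons\cdots\cons\NT(M_p)^!\cons\zb\bigr),
\]
and $\NT(N)$ is given by the same expression with $N_i$ in place of $M_i$. When
this expression is expanded, each summand is strictly larger than all the values
that it takes from the $\NT(M_i)$. Its coefficients up to size $d+1$ therefore
depend only on those of the $\NT(M_i)$ up to size $d$, and the induction
hypothesis applies.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\K$ be any complete commutative semiring with fractions in which $0\neq1$.
For all $\lambda$-terms $M$ and $N$, we have $\NT(M)=\NT(N)$ if and only if
$M\eqhn N$. Moreover, $\eqT$ is the greatest consistent sensible
$\lambda$-theory $\Hs$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:sound} and Theorem~\ref{thm:separation}, the relations
$\eqT$ and $\eqhn$ coincide, and they form a consistent sensible
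$\lambda$-theory. It remains to see that a sensible $\lambda$-theory $\equiv$
which is not contained in $\eqhn$ is inconsistent. We recall the classical
argument~\cite[Section~16.2]{Bar84}.

Such a theory has an equation $P\equiv Q$ with $P$ solvable and $Q$ unsolvable.
Abstracting both sides over the head variable of $P$ if it is free, we may
assume $P=_\beta\lambda x_1\dots x_n.x_j\,P_1\cdots P_p$. Given any term $X$,
apply both sides to $n$ copies of $\lambda c_1\dots c_p.X$, with the $c_i$
fresh. The left-hand side becomes $\beta$-equivalent to $X$, and the right-hand
side is still unsolvable by Corollary~\ref{cor:sound}. Hence $X\equiv\Omega$ for
every $X$.
\end{proof}

\section{Further directions}\label{sec:future}

Our argument keeps only equalities of normal forms. The longer route
of~\cite{BCV} gives additional information on the way, notably a formula for
coefficients and a simulation of $\beta$- and $\eta$-steps by reductions of
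vectors. Theorem~\ref{thm:main} needs neither, and we have not reproved them.
One may ask whether the simulation has a proof as short as that of
Lemma~\ref{lem:id}.

We use the completeness of $\K$ both to normalize infinite vectors and to set
$t=1$. Removing this hypothesis, a question raised in~\cite{BCV}, would require
a separate finiteness argument. On the other hand, the proof of
Theorem~\ref{thm:sensible} asks little of the calculus: it needs a weighted
$\beta$-law and linearity in head position. It would be natural to try it on
other calculi that have a Taylor expansion.

\end{document}
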